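\documentclass{amsart}
\usepackage{amsmath,amsfonts,amsthm,amssymb,enumerate}
\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{proposition}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lemma}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rmk}[thm]{Remark}
\newcommand{\C}{\mathbb{C}}
\newcommand{\B}{\mathbb{B}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\im}{\operatorname{Im}}

\begin{document}

\title[Sharp estimates of the Bergman distance]{Sharp estimates of the Bergman distance on smoothly bounded pseudoconvex domains}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We find the slowest and the fastest possible growth of the Bergman distance on smoothly bounded pseudoconvex domains in $\C^n$, $n\geq 3$, in terms of the boundary distance $\delta$. We construct a domain on which B{\l}ocki's lower bound $\log(1/\delta)/\log\log(1/\delta)$ is attained, up to a constant factor, for every small $\delta$. We also prove the upper bound $C\log(1/\delta)$ on every bounded pseudoconvex domain with Lipschitz boundary. As an application, rough quasi-isometries for the Bergman distance between pseudoconvex domains of finite type extend to the boundary.
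\end{abstract}

\maketitle

\section{\noindent{{\bf Introduction}}}
The Bergman distance $b_\Omega$ of a smoothly bounded pseudoconvex domain $\Omega\subset\C^n$ is complete, and a basic problem is to find how fast it tends to infinity at the boundary. Fix $o\in\Omega$ and let $\delta_\Omega(x)$ be the Euclidean distance from $x$ to $\partial\Omega$. The order of $b_\Omega(o,x)$ is $\log(1/\delta_\Omega(x))$ on strongly pseudoconvex domains (see \cite{BB}), on domains of finite type in $\C^2$ \cite{Catlin}, and on smooth convex and $\C$-convex domains (see \cite{Blocki,Nikolov}). For a general pseudoconvex domain with $C^2$ boundary, Diederich and Ohsawa \cite{DO} obtained a lower bound of order $\log\log(1/\delta_\Omega(x))$, and asked whether the order $\log(1/\delta_\Omega(x))$ can be reached. B{\l}ocki \cite{Blocki} improved their estimate to
\begin{equation}\label{blocki}
b_\Omega(o,x)\geq c\,\Lambda(\delta_\Omega(x)),\qquad\text{where}\quad \Lambda(t)=\frac{\log(1/t)}{\log\log(1/t)},
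\end{equation}
for $x$ near $\partial\Omega$. Later work weakened the assumption on the boundary but kept the same rate \cite{Harrington,Chen}. Diederich and Herbort \cite{DH} showed that the expected infinitesimal estimate in the normal direction can fail, but this does not determine the growth of the distance.

We show that the rate $\Lambda$ is optimal in every dimension $n\geq 3$.

\begin{thm}\label{main}
For every $n\geq3$ there is a bounded pseudoconvex domain $\Omega\subset\C^n$ with $C^\infty$ boundary, strongly pseudoconvex outside one circle, with the following property. For $o\in\Omega$ there is a constant $C$ such that for all sufficiently small $t>0$,
$$C^{-1}\frac{\log(1/t)}{\log\log(1/t)}\leq\inf\{b_\Omega(o,x):\delta_\Omega(x)=t\}\leq C\,\frac{\log(1/t)}{\log\log(1/t)}.$$
\end{thm}

The proof resembles the method by which Wang \cite{Wang}, following Balogh and Bonk \cite{BB}, estimated the Kobayashi distance on convex domains of finite type. One builds curves out of normal segments and crossings of polydisks adapted to the boundary, shows that a crossing has bounded cost, and counts the dyadic layers of $\delta_\Omega$ that the curve passes through. In a convex domain one crossing changes $\delta_\Omega$ by a bounded factor. We build a domain containing, for large $N$, a chain of $N$ crossings, each of which divides $\delta_\Omega$ by about $\sqrt N$.

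The Bergman metric is not decreased by holomorphic maps, so it is not clear that a crossing has bounded Bergman length. The difference between the two metrics is serious here: Edigarian \cite{Ed1} has constructed a smoothly bounded pseudoconvex domain that is not Kobayashi complete, although it satisfies (\ref{blocki}). Our substitute for the Schwarz lemma is Lemma \ref{disk}. It bounds the Bergman diameter of an analytic disk by the oscillation of the logarithm of the Bergman kernel near the edge of the disk.

Applied in the dyadic layers along a transversal segment, the same lemma determines the other extreme of the growth.

\begin{thm}\label{main2}
Let $\Omega\subset\C^n$, $n\geq1$, be a bounded pseudoconvex domain with Lipschitz boundary, and let $o\in\Omega$. There is a constant $C$ such that for all $x\in\Omega$,
$$b_\Omega(o,x)\leq C\log\Big(2+\frac1{\delta_\Omega(x)}\Big).$$
\end{thm}

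The ball shows that this rate is optimal. In the classes of domains listed above, the upper bound follows by integrating a pointwise estimate of the metric. We know of no earlier proof for general smoothly bounded pseudoconvex domains, or for general domains of finite type. Our proof bounds only the total cost of all the layers, by a telescoping sum.

In \cite{BB,Wang} the distance estimates give Gromov hyperbolicity, and through it the boundary extension of rough quasi-isometries. For the Kobayashi distance, Gromov hyperbolicity can fail on domains of finite type in $\C^3$ \cite{Ed2}. The following consequence of Theorem \ref{main2} needs no hyperbolicity.

\begin{cor}\label{cor}
Let $\Omega_1,\Omega_2$ be smoothly bounded pseudoconvex domains, with $\Omega_2$ of finite type, and let $f:(\Omega_1,b_{\Omega_1})\to(\Omega_2,b_{\Omega_2})$ be a rough quasi-isometry. Then $f$ has a limit $\bar f(\xi)\in\partial\Omega_2$ at every $\xi\in\partial\Omega_1$, and there are $c,C>0$ such that
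$$|\bar f(\xi)-\bar f(\xi')|\leq C\exp\big(-c\,\Lambda(|\xi-\xi'|)\big)$$
for all sufficiently close distinct points $\xi,\xi'\in\partial\Omega_1$. If $\Omega_1$ is also of finite type and $f$ is roughly onto, then $\bar f:\partial\Omega_1\to\partial\Omega_2$ is a homeomorphism.
\end{cor}

The domain in Theorem \ref{main} is of infinite type, and its construction uses at least two complex tangential variables. We make no claim about the optimal lower bound in $\C^2$ or on domains of finite type.

Section 2 collects notation and known estimates. In Section 3 we construct the domain of Theorem \ref{main} and estimate its Bergman kernel at the points we need. Both theorems are proved in Section 4, and Corollary \ref{cor} is proved in Section 5.

\section{\noindent{{\bf Preliminaries}}}
\subsection{Notation}\

(1) $B(p,r)$ is the open Euclidean ball, or disk, with center $p$ and radius $r$. All integrals are taken with respect to Lebesgue measure.

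(2) We put $a\vee b=\max\{a,b\}$. The oscillation of a real function on a set is its supremum minus its infimum there.

(3) The letters $c,C$ stand for positive constants whose values may vary. The relation $f\lesssim g$ means $f\leq Cg$, and $f\asymp g$ means that $f\lesssim g\lesssim f$.

(4) $\widetilde{\max}(a,b)$ is a regularized maximum. It is smooth, convex and nondecreasing in each variable, its two partial derivatives add up to $1$, and it equals $a\vee b$ when $|a-b|\geq1$. The regularized maximum of two smooth strictly plurisubharmonic functions is strictly plurisubharmonic.

\subsection{The Bergman metric}
For a bounded open set $G\subset\C^d$ and a continuous real function $\varphi$ on $G$, put
$$K_{G,\varphi}(p)=\sup\Big\{|f(p)|^2: f\in\mathcal O(G),\ \int_G|f|^2e^{-\varphi}\leq1\Big\},\qquad K_G=K_{G,0}.$$
Thus $K_G(p)=K_G(p,p)$ is the Bergman kernel on the diagonal, and it decreases when $G$ increases. On a bounded domain $\Omega\subset\C^n$, constant functions and inscribed balls give
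\begin{equation}\label{crude}
\operatorname{vol}(\Omega)^{-1}\leq K_\Omega(x)\leq C\,\delta_\Omega(x)^{-2n}.
\end{equation}
The Bergman metric is
$$\beta_\Omega(x;X)=\Big(\sum_{j,k}\frac{\partial^2\log K_\Omega(x)}{\partial x_j\partial\bar x_k}X_j\bar X_k\Big)^{1/2},$$
and $b_\Omega(x,y)$ is the infimum of the $\beta_\Omega$-lengths of piecewise $C^1$ curves from $x$ to $y$. Besides B{\l}ocki's estimate (\ref{blocki}), we use the following four known results.

\begin{lemma}[Kobayashi \cite{Kobayashi}]\label{angle}
On a bounded domain $\Omega$, the Fubini--Study angle
$$\vartheta(x,y)=\arccos\frac{|K_\Omega(x,y)|}{\sqrt{K_\Omega(x)K_\Omega(y)}}$$
is a distance, and $\vartheta(x,y)\leq b_\Omega(x,y)$.
\end{lemma}

\begin{lemma}[\cite{Hormander,DFH}]\label{local}
Let $\Omega$ be a bounded pseudoconvex domain and let $U'\subset\subset U$ be balls. There is a constant $C$ such that $K_{\Omega\cap U}\leq CK_\Omega$ on $\Omega\cap U'$.
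\end{lemma}

\begin{lemma}[\cite{DFH,McNeal}]\label{type}
If $\Omega$ is a smoothly bounded pseudoconvex domain of finite type, then there are $c,\epsilon_0>0$ such that $\beta_\Omega(x;X)\geq c|X|\,\delta_\Omega(x)^{-\epsilon_0}$ for all $x$ and $X$.
\end{lemma}

\begin{lemma}[\cite{Hormander,Demailly}, see also \cite{Blocki}]\label{dbar}
Let $G\subset\C^d$ be a bounded pseudoconvex domain and let $\varphi$ be plurisubharmonic on $G$. Let $\gamma$ be a smooth $\bar\partial$-closed $(0,1)$-form with compact support, and suppose that $\varphi-|z|^2$ is bounded and plurisubharmonic near this support. Then $\bar\partial v=\gamma$ has a solution with
$$\int_G|v|^2e^{-\varphi}\leq\int_G|\gamma|^2e^{-\varphi}.$$
\end{lemma}

The next lemma is a standard consequence of Lemma \ref{dbar}. We include the proof because the constants must not depend on the weight.

\begin{lemma}\label{weighted}
Given $d\geq1$ and $0<\theta<1$, there are constants $A=A(d,\theta)$ and $C=C(d,\theta)$ with the following property. Let $G\subset\C^d$ be a bounded pseudoconvex domain containing $\overline{B(q,2r)}$. Let $\varphi$ be continuous and plurisubharmonic on $G$, and suppose that $\varphi-Ar^{-2}|z|^2$ is plurisubharmonic on $\{r<|z-q|<2r\}$. If $B(p,\theta r)\subset B(q,r)$, then
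$$K_{B(p,\theta r),\varphi}(p)\leq C\,K_{G,\varphi}(p).$$
\end{lemma}
\begin{proof}
By scaling we may take $q=0$ and $r=1$. Let $\chi_1$ be a cutoff function with compact support in $B(0,2)$ that equals $1$ near $\overline{B(0,1)}$, and put
$$\tilde\varphi=\varphi+\chi_1\cdot\big(2d\log|z-p|+|z|^2\big).$$
On the shell we have $|z-p|\geq\theta$, so $\tilde\varphi$ is plurisubharmonic on $G$ if $A$ is large. Also $\tilde\varphi-|z|^2$ is plurisubharmonic on $B(0,1)$, and $\tilde\varphi\leq\varphi+C$ on $G$.

Let $\chi_2$ be a cutoff function with compact support in $B(p,\theta)$ that equals $1$ on $B(p,\theta/2)$. On the support of $\bar\partial\chi_2$ we have $\tilde\varphi\geq\varphi-C$. Take $f\in\mathcal O(B(p,\theta))$ with $\int|f|^2e^{-\varphi}\leq1$. Lemma \ref{dbar} gives $v$ with $\bar\partial v=f\bar\partial\chi_2$ and $\int_G|v|^2e^{-\tilde\varphi}\leq C$. The function $v$ is holomorphic near $p$, where $e^{-\tilde\varphi}$ is not integrable, so $v(p)=0$. Hence $\chi_2f-v$ is holomorphic on $G$, takes the value $f(p)$ at $p$, and satisfies $\int_G|\chi_2f-v|^2e^{-\varphi}\leq C$.
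\end{proof}

\section{A Hartogs domain with smooth boundary of infinite type}
In this section $n\geq3$, $\nu=n-2$, and $\B$ is the unit ball of $\C^{n-1}$. The domain of Theorem \ref{main} has the form
\begin{equation}\label{domain}
\Omega=\{(p,w)\in\B\times\C:\ \log|w|+\varphi(p)<0\}.
\end{equation}
The weight $\varphi$ contains many smoothed logarithmic poles with small coefficients, which we call wells. Counterexamples for invariant metrics have been built from carefully chosen subharmonic functions before, see \cite{DH,FL}. In our construction the depths of the wells form a geometric progression, and the domain is widened in the remaining tangential directions above each well.

\subsection{Construction of the domain}
The letter $N$ always denotes a power of $2$, with $N\geq2$. Choose a smooth function $F$ on $[0,1)$ such that $F'$ is nondecreasing, $F'>0$ on $(0,1)$, and
$$F'(t)=e^{-N}\ \text{ for }\ \frac{0.9}{N}\leq\sqrt t\leq\frac{1.1}{N},\qquad F'(t)=\frac1{2(1-t)}\ \text{ for $t$ near }1.$$
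To get such a function, interpolate between consecutive constant values of $F'$ by rescaled copies of one smooth step function. The result is smooth at $0$, since $e^{-N}$ decreases faster than any power of $1/N$. The function $\Phi(p)=F(|p|^2)$ is smooth on $\B$ and strictly plurisubharmonic on $\B\setminus\{0\}$.

For each sufficiently large $N$ we modify $\Phi$ near the point $q=(1/N,0,\dots,0)$. The objects introduced below depend on $N$, but \emph{the constants in our estimates do not depend on $N$ or on the index $j$}. Use the coordinates
$$p=q+\rho Z,\qquad\rho=\frac1{100N},\qquad Z=(z,y)\in\C\times\C^{\nu},\qquad s=2Nz.$$
The balls $\{|Z|\leq10\}$ belonging to different $N$ are disjoint. On such a ball,
\begin{equation}\label{background}
\Phi=\re a(Z)+\eta\,(|Z|^2-7),\qquad\eta=e^{-N}\rho^2,
\end{equation}
for some complex affine function $a$.

Put $\ell=\sqrt N$ and $\epsilon=e^{-\ell}$. Fix an integer $A_1\geq4A(1,\frac18)\cosh^24$, where $A$ is the constant of Lemma \ref{weighted}, and define
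$$\psi(s)=2\log\big(|\sin\pi s|^2+\epsilon^2\big)+A_1\log\cosh(\im s).$$
This function is smooth and subharmonic on $\C$, and
\begin{equation}\label{curv}
\psi-A(1,\tfrac18)|s|^2\ \text{ is subharmonic on }\{|\im s|<4\}.
\end{equation}

Fix a smooth subharmonic function $\lambda\geq-1$ on $\C$ that is constant for $|s|\leq1/2$ and equals $\log|s|$ for $|s|\geq1$. One gets it by smoothing $\log|s|\vee(-1/3)$. Then $\lambda_\epsilon(s)=\lambda(s/\epsilon)-\ell$ equals $\log|s|$ for $|s|\geq\epsilon$, lies in $[-\ell-1,-\ell]$ for $|s|\leq\epsilon$, and is constant for $|s|\leq\epsilon/2$. With $A_2=20(4\pi+A_1)+1$, set
$$\kappa=e^{-A_2N},\qquad\alpha_j=\kappa\,\epsilon^4\,\ell^{-j}\quad(j\geq0),\qquad V(s)=\sum_{j=1}^N\alpha_j\lambda_\epsilon(s-j),$$
and
\begin{equation}\label{model}
v(Z)=\kappa\,|y|^2e^{\psi(s)}+V(s)+\alpha_{N+1}|Z|^2 .
\end{equation}

The first term in (\ref{model}) has a plurisubharmonic logarithm, so $v$ is smooth and strictly plurisubharmonic. Since $2|\sin\pi s|^2=\cosh(2\pi\im s)-\cos(2\pi\re s)$, the derivatives of $e^\psi$ of order $k\geq0$ are bounded by $C_ke^{(4\pi+A_1)|\im s|}$. On $\{|Z|\leq10\}$ we have $|s|\leq20N$. So for large $N$ we get, on this ball and in the variable $Z$,
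\begin{equation}\label{size}
|v|\leq1,\qquad\|v\|_{C^k}\leq C_k(N/\epsilon)^k .
\end{equation}
For every sufficiently large $N$ we define
$$\varphi=\re a(Z)+\eta\,\widetilde{\max}\big(|Z|^2-7,\ v(Z)\big)\qquad\text{on }\{|Z|\leq10\},$$
and we let $\varphi=\Phi$ on the rest of $\B$. By (\ref{background}) and (\ref{size}),
\begin{equation}\label{cap}
\varphi=\re a+\eta v\ \text{ for }|Z|\leq2,\qquad\varphi=\Phi\ \text{ for }3\leq|Z|\leq10 .
\end{equation}

\begin{proposition}\label{smooth}
The set $\Omega$ in (\ref{domain}) is a bounded pseudoconvex domain with $C^\infty$ boundary. It is strongly pseudoconvex at every boundary point with $p\neq0$.
\end{proposition}
\begin{proof}
The difference $\varphi-\Phi$ is a sum of smooth functions with disjoint compact supports, one for each $N$. By (\ref{size}) and the chain rule, the $C^k$ norm of the $N$-th term in the variable $p$ is at most $C_ke^{-N}(N^2e^{\sqrt N})^k$. So the sum converges in every $C^k$, and $\varphi$ is smooth and bounded below on $\B$. It is strictly plurisubharmonic on $\B\setminus\{0\}$, and hence plurisubharmonic on $\B$. This proves the assertions at boundary points with $|p|<1$. For $|p|$ near $1$ we have $\varphi=-\frac12\log(1-|p|^2)+\text{const}$, and there $\Omega$ coincides with an ellipsoid $\{|p|^2+C|w|^2<1\}$.
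\end{proof}

\subsection{The disks and the polydisks}
Fix a large $N$. For a point $x=(p,w)$ with $|Z|\leq2$ and $w\neq0$, define its \emph{height} by
$$h(x)=-\eta^{-1}\big(\log|w|+\varphi(p)\big).$$
Thus $x\in\Omega$ if and only if $h(x)>0$. Since $\log|w|+\varphi$ is a smooth defining function that does not depend on $N$,
\begin{equation}\label{height}
\delta_\Omega(x)\asymp\eta\,h(x)\quad\text{and}\quad|w|\asymp1\qquad\text{whenever }0<h(x)\leq1 .
\end{equation}
We use the holomorphic parametrization
$$\Theta(s,y,t)=\big(q+\rho Z,\ \exp(-a(Z)-\eta t)\big),\qquad Z=\Big(\frac{s}{2N},y\Big),\quad|Z|\leq2,\quad t\in\C.$$
By (\ref{cap}),
\begin{equation}\label{theta}
h(\Theta(s,y,t))=\re t-v(Z).
\end{equation}

For $1\leq j\leq N$ let $D_j=\{|s-j-\frac12|\leq\frac{11}8\}$. This disk contains the integers $j$ and $j+1$, and its distance to the other integers is $1/8$. Using the principal branch of the logarithm, put
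$$g_j(s)=\sum_{1\leq i<j}\alpha_i\log(s-i),\qquad f_j(s)=\Theta\big(s,0,g_j(s)+8\alpha_j\big),\qquad s\in D_j .$$
The function $g_j$ is holomorphic near $D_j$ and is real for real $s\in D_j$.

\begin{lemma}\label{heights}
For $s\in D_j$ we have
\begin{align}
\big|V(s)-\re g_j(s)-\alpha_j\lambda_\epsilon(s-j)\big|&\leq2\alpha_j,\label{gauge}\\
\big|h(f_j(s))-\alpha_j\big(8-\lambda_\epsilon(s-j)\big)\big|&\leq2\alpha_j.\label{hf}
\end{align}
In particular $f_j(D_j)\subset\Omega$, and:
\begin{enumerate}[(a)]
\item $5\alpha_j\leq h(f_j(s))\leq12\alpha_j$ when $\frac34\leq|s-j-\frac12|\leq\frac54$;
\item $\frac12\alpha_{j-1}\leq h(f_j(j))\leq2\alpha_{j-1}$;
\item $6\alpha_j\leq h(f_j(j+1))\leq10\alpha_j$.
\end{enumerate}
\end{lemma}
\begin{proof}
Since $\epsilon<1/8$, the terms of $V$ with $i<j$ add up to $\re g_j$ on $D_j$. For $j<i\leq N$ we have $|s-i|\leq N+2\leq e^\ell$, so $|\lambda_\epsilon(s-i)|\leq\ell+1$. For large $N$ this gives
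$$\sum_{j<i\leq N}\alpha_i|\lambda_\epsilon(s-i)|+\alpha_{N+1}\leq\Big(\frac{\ell+1}{\ell-1}+\frac1\ell\Big)\alpha_j\leq2\alpha_j .$$
This proves (\ref{gauge}). Since $|s/2N|\leq1$, it also proves (\ref{hf}), by (\ref{theta}).

On $D_j$ we have $\lambda_\epsilon(s-j)\leq1$, so $h(f_j(s))\geq5\alpha_j>0$. On the annulus in (a) we have $|s-j|\geq1/4$, so $\lambda_\epsilon(s-j)\geq-2$. Part (b) follows from $-\ell-1\leq\lambda_\epsilon(0)\leq-\ell$ and $\ell\alpha_j=\alpha_{j-1}$. Part (c) follows from $\lambda_\epsilon(1)=0$.
\end{proof}

So the height drops by a factor of order $\sqrt N$ between two points that lie well inside the disk $f_j$. We now show that the Bergman kernel is comparable to that of an inscribed polydisk, both near the edge of this disk and above the point $s=j+1$.

\begin{proposition}\label{kernel}
Let $1\leq j\leq N$, and let $x=\Theta(s_0,0,t_0)$ satisfy $\alpha_j/10\leq h(x)\leq40\alpha_j$. Suppose that one of the following holds, and define $r_0$ accordingly:
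\begin{enumerate}[(i)]
\item $\frac34\leq|s_0-j-\frac12|\leq\frac54$, and $r_0=1/8$;
\item $s_0=j+1$, and $r_0=\epsilon/2$.
\end{enumerate}
Then
\begin{equation}\label{kest}
K_\Omega(x)\asymp\frac{N^2}{\rho^{2n-2}\,r_0^2\,(\eta\alpha_j)^2}\left(\frac{\kappa\,e^{\psi(s_0)}}{\alpha_j}\right)^{\nu}.
\end{equation}
\end{proposition}
\begin{proof}
Write $x=(p_0,w_0)$ and $Z_0=(s_0/2N,0)$, so that $|Z_0|\leq3/4$. We first record three facts that hold in both cases:
\begin{align}
&V\text{ is harmonic and }e^{\psi}\asymp e^{\psi(s_0)}\text{ on }B(s_0,r_0),\label{f1}\\
&|V-\re g_j|\leq5\alpha_j\text{ on }B(s_0,\tfrac18),\label{f2}\\
&\int_{B(s_0,1/8)}e^{-\nu\psi}\lesssim r_0^2\,e^{-\nu\psi(s_0)}.\label{f3}
\end{align}
The disk $B(s_0,\frac18)$ lies in $D_j$, and $\frac18\leq|s-j|\leq2$ on it. So (\ref{f2}) follows from (\ref{gauge}). In case (i) this disk stays at distance at least $1/8$ from the integers, so $V$ is harmonic and $e^\psi\asymp1$ on it. This gives (\ref{f1}) and (\ref{f3}).

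In case (ii) we have $e^{\psi(s)}\asymp(|s-s_0|^2+\epsilon^2)^2$ on $B(s_0,\frac18)$, and $\lambda_\epsilon(s-s_0)$ is constant on $B(s_0,r_0)$. This gives (\ref{f1}). Since $\nu\geq1$, we also have
$$\int_{\C}(|s|^2+\epsilon^2)^{-2\nu}=\frac{\pi}{2\nu-1}\,\epsilon^{2-4\nu},$$
which gives (\ref{f3}).

\medskip
\emph{The upper bound.} By (\ref{f1}) there is a holomorphic function $g$ on $B(s_0,r_0)$ with $g(s_0)=0$ and $\re g=V-V(s_0)$. For a small constant $c$, consider the polydisk
$$P=\Big\{(s,y,u):\ |s-s_0|<r_0,\quad\max_i|y_i|^2<\frac{c\,\alpha_j}{\kappa\,e^{\psi(s_0)}},\quad|u|<\frac{\alpha_j}{40}\Big\}$$
and the map $T(s,y,u)=\Theta(s,y,t_0+g(s)+u)$. Since $e^{\psi}\geq\epsilon^4$ and $\alpha_j\leq\kappa\epsilon^4/\ell$, we have $|Z|\leq2$ on $P$. The map $T$ is injective on $P$ because $\eta\alpha_j<1$. By (\ref{theta}),
$$h(T(s,y,u))=h(x)+\re u-\kappa|y|^2e^{\psi(s)}-\alpha_{N+1}\big(|Z|^2-|Z_0|^2\big).$$
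If $c$ is small and $N$ is large, each of the last three terms has modulus at most $\alpha_j/40$. Hence $T(P)\subset\Omega$.

The center of $P$ is mapped to $x$, and the Jacobian determinant of $T$ there has modulus $\rho^{n-1}\eta|w_0|/(2N)$. Therefore
$$K_\Omega(x)\leq K_{T(P)}(x)=\frac{4N^2}{\rho^{2n-2}\eta^2|w_0|^2\operatorname{vol}(P)} .$$
By (\ref{height}) this is the upper bound in (\ref{kest}).

\medskip
\emph{The lower bound.} Expanding holomorphic functions in powers of $w$ gives
\begin{equation}\label{series}
K_\Omega(x)=\sum_{k\geq1}\frac k\pi\,K_{\B,2k\varphi}(p_0)\,|w_0|^{2k-2}.
\end{equation}
We keep only those $k$ for which $\tau=2k\eta$ lies in $[1/\alpha_j,2/\alpha_j]$. Each such $k$ is comparable to $(\eta\alpha_j)^{-1}$, and so is their number. For these $k$,
$$|w_0|^{2k-2}\asymp e^{-\tau h(x)}e^{-2k\varphi(p_0)}\asymp e^{-2k\varphi(p_0)}.$$
So it suffices to prove, for each of them, that
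\begin{equation}\label{goal}
K_{\B,2k\varphi}(p_0)\,e^{-2k\varphi(p_0)}\gtrsim\frac{N^2}{\rho^{2n-2}\,r_0^2}\big(\tau\kappa\,e^{\psi(s_0)}\big)^\nu .
\end{equation}

We begin in one variable, with the subharmonic weight $W=\nu\psi+\tau V$. By (\ref{f2}) and (\ref{f3}), the test function $e^{\tau g_j/2}$ shows that
$$K_{B(s_0,1/8),W}(s_0)\gtrsim r_0^{-2}e^{W(s_0)}.$$
By (\ref{curv}), Lemma \ref{weighted} applies on the disk $B(s_0,2N)$, with both balls centered at $s_0$, with $r=1$ and with $\theta=1/8$. So there is a holomorphic function $f$ on $B(s_0,2N)$ with
\begin{equation}\label{onevar}
\int_{B(s_0,2N)}|f|^2e^{-W}\leq1,\qquad|f(s_0)|^2\gtrsim r_0^{-2}e^{W(s_0)}.
\end{equation}

Next consider $\tilde f=f(s)e^{ka(Z)}$ on the ball $B(p_0,\rho)=\{|Z-Z_0|<1\}$. By (\ref{cap}) we have $|\tilde f|^2e^{-2k\varphi}=|f|^2e^{-\tau v}$ there. We drop the last term of $v$ and integrate the Gaussian in $y$ over all of $\C^\nu$. In the variable $p$ this gives
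$$\int_{B(p_0,\rho)}|\tilde f|^2e^{-2k\varphi}\leq\frac{\rho^{2n-2}}{4N^2}\Big(\frac{\pi}{\tau\kappa}\Big)^{\nu}\int_{B(s_0,2N)}|f|^2e^{-\nu\psi-\tau V}\lesssim\frac{\rho^{2n-2}}{N^2(\tau\kappa)^\nu}.$$
Since $\tau\alpha_{N+1}\leq1$, (\ref{onevar}) also gives
$$|\tilde f(p_0)|^2e^{-2k\varphi(p_0)}\gtrsim r_0^{-2}e^{\nu\psi(s_0)}.$$
Thus (\ref{goal}) holds with $B(p_0,\rho)$ in place of $\B$.

Finally, $2k\varphi-\tau|Z|^2$ is pluriharmonic on the shell $\{3<|Z|<6\}$, by (\ref{background}) and (\ref{cap}). For large $N$ we have $\tau\geq1/\alpha_1\geq A(n-1,\frac13)$. Lemma \ref{weighted}, with $r=3\rho$ and $\theta=1/3$, now gives (\ref{goal}).
\end{proof}

\begin{rmk}
The assumption $n\geq3$ is what produces the weight $e^{-\nu\psi}$ after integration in $y$. By (\ref{f3}), a disk of radius $\epsilon/2$ around a well carries a fixed proportion of the nearby mass of this weight. This is why the Bergman kernel above a well is governed by the height there, although the well is very narrow.
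\end{rmk}

\section{Estimates of the Bergman distance}
Both theorems rest on the following lemma. Its proof combines three classical arguments: the length-area method, Lelong's lower bound for the area of an analytic curve \cite{Lelong}, used here for intrinsic balls, and the packing argument by which such bounds control diameters of surfaces (compare \cite{Topping}).

\begin{lemma}\label{disk}
For $0<\theta<1$ there is a constant $C(\theta)$ with the following property. Let $\Omega\subset\C^n$ be any bounded domain, and let $f$ be a holomorphic map from a neighborhood of a closed disk $\overline{B(\zeta_0,R)}\subset\C$ into $\Omega$. Let $\omega$ be the oscillation of $\log K_\Omega\circ f$ on the annulus $\{\theta R\leq|\zeta-\zeta_0|\leq R\}$. Then any two points of $f(\overline{B(\zeta_0,\theta R)})$ can be joined in $f(B(\zeta_0,R))$ by a curve of Bergman length at most $C(\theta)(1+\omega)$.
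\end{lemma}
\begin{proof}
We may assume that the disk is the unit disk and that $f$ is not constant. Put $u=\log K_\Omega\circ f$ and $\sigma=\beta_\Omega(f;f')$, so that $\Delta u=4\sigma^2$. The function $\sigma$ is continuous and has finitely many zeros in the closed disk. Lengths, distances and areas in this proof refer to the conformal metric $\sigma|d\zeta|$ on the unit disk, which induces the usual topology.

\medskip
\emph{Step 1. A short circle.} Let $\theta'=(1+\theta)/2$, and let $\chi$ be a cutoff function with compact support in the unit disk that equals $1$ on $B(0,\theta')$. Then $\Delta\chi$ is supported in the annulus, so
\begin{equation}\label{area}
4\int_{B(0,\theta')}\sigma^2\leq\int\chi\,\Delta u=\int(u-u(1))\,\Delta\chi\leq C\omega .
\end{equation}
By polar coordinates and the Cauchy--Schwarz inequality, some circle $\{|\zeta|=r\}$ with $\theta<r<\theta'$ has length at most $C\sqrt\omega$.

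\medskip
\emph{Step 2. The area of a unit ball.} Let $\sigma(\zeta_1)>0$, let $\varrho$ be the distance from $\zeta_1$, and suppose that $\{\varrho<1\}\subset B(0,r)$. Let $S(t)$ be the area of $\{\varrho<t\}$. We claim that
\begin{equation}\label{lelong}
S(1)\geq\pi\sin^21 .
\end{equation}
By Lemma \ref{angle}, the function $\vartheta(\zeta)=\vartheta(f(\zeta),f(\zeta_1))$ is $1$-Lipschitz for our metric, and $\vartheta\leq\varrho$. Hence $K_\Omega(f(\zeta),f(\zeta_1))\neq0$ on $\{\varrho<1\}$. On this set the function
$$u_1=-\log\cos^2\vartheta=u+u(\zeta_1)-\log|K_\Omega(f(\cdot),f(\zeta_1))|^2$$
is smooth, with $\Delta u_1=4\sigma^2$ and $|\nabla u_1|\leq2\sigma\tan\varrho$.

For $0<t<t'<1$, let $\chi$ be the function of $\varrho$ that equals $1$ for $\varrho\leq t$, equals $0$ for $\varrho\geq t'$, and is linear in between. It is Lipschitz with compact support in $\{\varrho<1\}$. Since $|\nabla\varrho|\leq\sigma$ almost everywhere,
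$$4S(t)\leq\int\chi\,\Delta u_1=-\int\nabla\chi\cdot\nabla u_1\leq2\tan t'\ \frac{S(t')-S(t)}{t'-t}.$$
Thus $(\log S)'\geq2\cot t$ almost everywhere. The function $\log S$ is nondecreasing, so its increments are at least the integrals of its derivative. Hence $S(t)/\sin^2t$ is nondecreasing. Its limit at $0$ is $\pi$, which proves (\ref{lelong}).

\medskip
\emph{Step 3. Packing.} Let $|\zeta_*|\leq\theta$, and let $d$ be the distance from $\zeta_*$ to the circle $\{|\zeta|=r\}$. For each integer $k\geq0$ with $3k+2<d$, choose a point at distance $3k$ from $\zeta_*$, and move it by less than $1/2$ so that $\sigma$ does not vanish there. The unit balls around these points are disjoint and lie in $B(0,r)$. By (\ref{area}) and (\ref{lelong}) there are at most $C\omega$ of them, so $d\leq C(1+\omega)$.

We can therefore join each of the two given points to the circle by a curve of length at most $C(1+\omega)$, and connect the two ends along the circle. The image of this curve under $f$ is the required one.
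\end{proof}

We prove the general upper bound first, since it is needed to reach the beginning of the chain constructed in Section 3.

\begin{proof}[Proof of Theorem \ref{main2}]
By compactness it is enough to treat points $x$ near a fixed $\xi\in\partial\Omega$. Near $\xi$ the domain lies above a Lipschitz graph in the direction of some unit vector $e$. So there are a ball $U$ centered at $\xi$ and constants $0<c_0<1$, $r_1>0$ such that, with
$$\Gamma=\{\zeta\in\C:\ |\zeta|<r_1,\ |\im\zeta|\leq c_0\re\zeta\},$$
we have $(\Omega\cap U)+\zeta e\subset\Omega$ for $\zeta\in\Gamma$, and
\begin{equation}\label{cone}
\delta_\Omega(y+te)\geq c_0t\qquad\text{for }y\in\Omega\cap U,\ 0<t<r_1 .
\end{equation}
Let $U'$ be a smaller concentric ball. For $y\in\Omega\cap U'$ and $\zeta\in\Gamma$, Lemma \ref{local} gives
\begin{equation}\label{mono}
K_\Omega(y+\zeta e)\leq K_{(\Omega\cap U)+\zeta e}(y+\zeta e)=K_{\Omega\cap U}(y)\leq CK_\Omega(y).
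\end{equation}

Fix $t_0<r_1/2$ such that $B(\xi,3t_0)\subset U'$, and fix an integer $m\geq1$ with $1-2^{-1/m}\leq c_0/20$. Put $t_i=2^{-i/m}t_0$ for $i\geq-m$. Take $x\in\Omega\cap B(\xi,t_0)$ with $\delta=\delta_\Omega(x)$ small, and write
$$u(\zeta)=\log K_\Omega(x+\zeta e),\qquad L=\log(1/\delta).$$
For $i\geq0$ consider the closed disk with center $t_i$ and radius $c_0t_i/10$. If $\zeta$ belongs to it, then $\zeta$, $\zeta-t_i/2$ and $2t_i-\zeta$ all belong to $\Gamma$. Since $t_i/2=t_{i+m}$ and $2t_i=t_{i-m}$, (\ref{mono}) yields
$$u(t_{i-m})-C\leq u(\zeta)\leq u(t_{i+m})+C .$$
The point $t_{i+1}$ lies in the concentric closed disk of half the radius. By Lemma \ref{disk},
\begin{equation}\label{layer}
b_\Omega(x+t_ie,\ x+t_{i+1}e)\leq C_1\big(u(t_{i+m})-u(t_{i-m})\big)+C_2,
\end{equation}
where $C_1$ and $C_2$ do not depend on $i$ or $x$.

Let $I$ be the least index with $t_I\leq\delta/4$. Then $I\lesssim L$ and $t_{I+m}\geq\delta/16$. The sum of (\ref{layer}) over $0\leq i<I$ telescopes, and gives
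$$b_\Omega(x+t_0e,\ x+t_Ie)\leq C_1\sum_{i=-m}^{m-1}\big(u(t_{I+i})-u(t_i)\big)+C_2I .$$
By (\ref{crude}) and (\ref{cone}), each of the $2m$ differences on the right is at most $CL$. So the left side is at most $CL$.

On the disk $\{|\zeta|\leq\delta/2\}$ the oscillation of $u$ is at most $CL$, again by (\ref{crude}). Lemma \ref{disk} gives $b_\Omega(x,x+t_Ie)\leq CL$. Finally, by (\ref{cone}) the point $x+t_0e$ lies in a compact subset of $\Omega$ that does not depend on $x$, so $b_\Omega(o,x+t_0e)\leq C$. Adding the three estimates proves the theorem.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Let $\Omega$ be the domain of Proposition \ref{smooth}. The lower bound is (\ref{blocki}). For the upper bound, fix a large $N$ and put
$$x_j=f_j(j),\qquad x_j'=f_j(j+1),\qquad1\leq j\leq N .$$

\medskip
\emph{Step 1. Crossing a disk.} Consider the annulus $\{\frac34\leq|s-j-\frac12|\leq\frac54\}$. By Lemma \ref{heights}(a), case (i) of Proposition \ref{kernel} applies to $f_j(s)$ for every $s$ in this annulus, and $e^{\psi(s)}\asymp1$ there. So the oscillation of $\log K_\Omega\circ f_j$ on the annulus is bounded independently of $j$ and $N$. Lemma \ref{disk} gives
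\begin{equation}\label{across}
b_\Omega(x_j,x_j')\leq C .
\end{equation}

\medskip
\emph{Step 2. Passing to the next disk.} Let $j<N$, put $Z_0=((j+1)/2N,0)$, and consider
$$\tilde f_j(\zeta)=\Theta\big(j+1,\,0,\,v(Z_0)+\alpha_j\zeta\big),\qquad|\zeta-20|\leq19.9 .$$
By (\ref{theta}), $h(\tilde f_j(\zeta))=\alpha_j\re\zeta$ lies in $[\alpha_j/10,40\alpha_j]$. By case (ii) of Proposition \ref{kernel}, the oscillation of $\log K_\Omega\circ\tilde f_j$ on this disk is bounded independently of $j$ and $N$.

The numbers $g_j(j+1)$ and $g_{j+1}(j+1)$ are real. So Lemma \ref{heights}(c) shows that $x_j'=\tilde f_j(\zeta)$ for some $\zeta\in[6,10]$, and Lemma \ref{heights}(b) shows that $x_{j+1}=\tilde f_j(\zeta')$ for some $\zeta'\in[\frac12,2]$. Both parameters lie in $\overline{B(20,19.5)}$. Lemma \ref{disk} gives
\begin{equation}\label{down}
b_\Omega(x_j',x_{j+1})\leq C .
\end{equation}

\medskip
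\emph{Step 3. Counting the layers.} By (\ref{height}) and Lemma \ref{heights}(b), we have $\delta_\Omega(x_j)\asymp\eta\alpha_{j-1}$. The definitions of $\eta$ and $\alpha_j$ then give
$$\log\frac1{\delta_\Omega(x_1)}=O(N),\qquad\log\frac1{\delta_\Omega(x_N)}=\frac12N\log N+O(N).$$
By Theorem \ref{main2}, $b_\Omega(o,x_1)\leq CN$. Adding (\ref{across}) and (\ref{down}) for $1\leq j<N$, we find that for every sufficiently large power of two $N$,
\begin{equation}\label{end}
b_\Omega(o,x_N)\leq CN,\qquad\log\frac1{\delta_\Omega(x_N)}\geq\frac14N\log N .
\end{equation}

Now let $t$ be small, and let $N$ be the least power of two with $N\log N\geq4\log(1/t)$. Then $N\lesssim\Lambda(t)$ and $\delta_\Omega(x_N)\leq t<\delta_\Omega(o)$. By (\ref{end}) there is a curve from $o$ to $x_N$ of Bergman length at most $CN$. It contains a point $x$ with $\delta_\Omega(x)=t$, and this point satisfies $b_\Omega(o,x)\lesssim\Lambda(t)$.
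\end{proof}

\section{Boundary extension of rough quasi-isometries}
We first fix the terminology used in Corollary \ref{cor}.

\begin{defn}
A map $f:(X,d_X)\to(Y,d_Y)$, not necessarily continuous, is a {\it rough quasi-isometry} if there is $Q\geq1$ such that for all $x,y\in X$,
$$Q^{-1}d_X(x,y)-Q\leq d_Y(f(x),f(y))\leq Q\,d_X(x,y)+Q.$$
It is {\it roughly onto} if the distance to $f(X)$ is bounded on $Y$. In that case $f$ has a {\it rough inverse}: a rough quasi-isometry $g:Y\to X$ such that $g\circ f$ and $f\circ g$ are at bounded distance from the identity maps.
\end{defn}

In the rest of this section $f:\Omega_1\to\Omega_2$ is as in Corollary \ref{cor}, and we write $b_i=b_{\Omega_i}$ and $\delta_i=\delta_{\Omega_i}$. The function $\Lambda$ is decreasing on $(0,e^{-e})$, and $\Lambda(Ct)\asymp\Lambda(t)$ as $t\to0$ for each fixed $C$.

\begin{lemma}\label{whitney}
There are $c,C>0$ such that if $\delta_1(x)$ is small and $|x-y|\leq\delta_1(x)/4$, then
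$$\delta_2(f(x))+|f(x)-f(y)|\leq Ce^{-c\Lambda(\delta_1(x))}.$$
\end{lemma}
\begin{proof}
Fix $o\in\Omega_1$, and let $z\in\Omega_2$ satisfy $b_2(f(x),z)\leq2Q+1$. By (\ref{blocki}) in $\Omega_1$,
$$b_2(f(o),z)\geq c\Lambda(\delta_1(x))-C.$$
By Theorem \ref{main2} in $\Omega_2$, this implies $\delta_2(z)\leq Ce^{-c\Lambda(\delta_1(x))}$. Taking $z=f(x)$ gives the bound for $\delta_2(f(x))$.

If $b_1(x,x')\leq1$, then $f(x)$ and $f(x')$ are joined by a curve of Bergman length at most $2Q+1$. The estimate for $\delta_2(z)$ holds along this curve, so Lemma \ref{type} gives
\begin{equation}\label{unit}
|f(x)-f(x')|\leq Ce^{-c\Lambda(\delta_1(x))}.
\end{equation}

Now put $\delta=\delta_1(x)$ and let $|x-y|\leq\delta/4$. Apply Lemma \ref{disk} and (\ref{crude}) to an affine disk through $y$ with center $x$ and radius $\delta/2$. We get a curve from $x$ to $y$ in $B(x,\delta/2)$ of Bergman length at most $C\log(1/\delta)$. Cut it into pieces of length at most $1$ and apply (\ref{unit}) to each piece. This gives
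$$|f(x)-f(y)|\leq C\log(1/\delta)\,e^{-c\Lambda(2\delta)}.$$
Since $\log\log(1/\delta)=o(\Lambda(\delta))$, the lemma follows with a smaller $c$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor}]
Let $x,y\in\Omega_1$, and suppose that $t=|x-y|+\delta_1(x)\vee\delta_1(y)$ is small. As in \cite{BB,Wang}, move $x$ and $y$ along the inner normals to points $x^*$ and $y^*$ with $\delta_1(x^*)=\delta_1(y^*)=12t$. The normal field is Lipschitz near the boundary, so $|x^*-y^*|\leq2t+O(t^2)\leq3t$. Hence Lemma \ref{whitney} applies to the pair $x^*,y^*$.

Divide the two normal segments at the points where $\delta_1=12t(4/5)^i$, $i\geq0$. Lemma \ref{whitney} applies to consecutive points of each division, so
$$|f(x)-f(y)|\leq C\sum_{i\geq0}\exp\big(-c\Lambda(12t(4/5)^i)\big).$$
For small $t$, the quantity $\Lambda(12t(4/5)^i)$ is at least $\Lambda(12t)$ and also at least $c\,i/\log(i+2)$. It is therefore at least the average of the two. Summing the series, we obtain
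\begin{equation}\label{modulus}
|f(x)-f(y)|\leq C\exp\Big(-c\Lambda\big(|x-y|+\delta_1(x)\vee\delta_1(y)\big)\Big).
\end{equation}
Thus $f$ has a limit $\bar f(\xi)$ at every $\xi\in\partial\Omega_1$. It lies in $\partial\Omega_2$ by Lemma \ref{whitney}. Letting $x\to\xi$ and $y\to\xi'$ in (\ref{modulus}) gives the stated modulus of continuity.

Suppose finally that $\Omega_1$ is of finite type and that $f$ is roughly onto, and let $g$ be a rough inverse. By what we have proved, $g$ has continuous boundary values $\bar g$. Since $b_1(g(f(x)),x)$ is bounded and $b_1$ is complete, a shortest curve between $x$ and $g(f(x))$ leaves every compact subset of $\Omega_1$ as $x\to\partial\Omega_1$. Lemma \ref{type} then shows that $|g(f(x))-x|\to0$. Hence $\bar g\circ\bar f$ is the identity. By symmetry so is $\bar f\circ\bar g$, and $\bar f$ is a homeomorphism.
\end{proof}

\begin{thebibliography}{99}

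\bibitem{BB} Z.~M. Balogh and M.~Bonk, Gromov hyperbolicity and the Kobayashi metric on strictly pseudoconvex domains, \emph{Comment. Math. Helv.} 75 (2000), 504--533.

\bibitem{Blocki} Z.~B{\l}ocki, The Bergman metric and the pluricomplex Green function, \emph{Trans. Amer. Math. Soc.} 357 (2005), 2613--2625.

\bibitem{Catlin} D.~Catlin, Estimates of invariant metrics on pseudoconvex domains of dimension two, \emph{Math. Z.} 200 (1989), 429--466.

\bibitem{Chen} B.-Y. Chen, Bergman kernel and hyperconvexity index, \emph{Anal. PDE} 10 (2017), 1429--1454.

\bibitem{Demailly} J.-P. Demailly, Estimations $L^2$ pour l'op\'erateur $\bar\partial$ d'un fibr\'e vectoriel holomorphe semi-positif au-dessus d'une vari\'et\'e k\"ahl\'erienne compl\`ete, \emph{Ann. Sci. \'Ecole Norm. Sup.} 15 (1982), 457--511.

\bibitem{DFH} K.~Diederich, J.~E. Forn{\ae}ss and G.~Herbort, Boundary behavior of the Bergman metric, \emph{Proc. Sympos. Pure Math.} 41 (1984), 59--67.

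\bibitem{DH} K.~Diederich and G.~Herbort, The Bergman metric in the normal direction: a counterexample, \emph{Michigan Math. J.} 47 (2000), 515--528.

\bibitem{DO} K.~Diederich and T.~Ohsawa, An estimate for the Bergman distance on pseudoconvex domains, \emph{Ann. of Math.} 141 (1995), 181--190.

\bibitem{Ed1} A.~Edigarian, Kobayashi completeness of pseudoconvex domains: finite type and a smooth counterexample, arXiv:2610.28833.

\bibitem{Ed2} A.~Edigarian, Non-comparable invariant metrics and failure of Gromov hyperbolicity on a real-analytic pseudoconvex domain, arXiv:2610.36124.

\bibitem{FL} J.~E. Forn{\ae}ss and L.~Lee, Kobayashi,Carath\'eodory and Sibony metric, \emph{Complex Var. Elliptic Equ.} 54 (2009), 293--301.

\bibitem{Harrington} P.~S. Harrington, The order of plurisubharmonicity on pseudoconvex domains with Lipschitz boundaries, \emph{Math. Res. Lett.} 15 (2008), 485--490.

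\bibitem{Hormander} L.~H\"ormander, $L^2$ estimates and existence theorems for the $\bar\partial$ operator, \emph{Acta Math.} 113 (1965), 89--152.

\bibitem{Kobayashi} S.~Kobayashi, Geometry of bounded domains, \emph{Trans. Amer. Math. Soc.} 92 (1959), 267--290.

\bibitem{Lelong} P.~Lelong, Int\'egration sur un ensemble analytique complexe, \emph{Bull. Soc. Math. France} 85 (1957), 239--262.

\bibitem{McNeal} J.~D. McNeal, Lower bounds on the Bergman metric near a point of finite type, \emph{Ann. of Math.} 136 (1992), 339--360.

\bibitem{Nikolov} N.~Nikolov, Estimates of invariant distances on ``convex'' domains, \emph{Ann. Mat. Pura Appl.} 193 (2014), 1595--1605.

\bibitem{Topping} P.~Topping, Relating diameter and mean curvature for submanifolds of Euclidean space, \emph{Comment. Math. Helv.} 83 (2008), 539--546.

\bibitem{Wang} H.~Wang, Estimates of the Kobayashi metric and Gromov hyperbolicity on convex domains of finite type, arXiv:2211.10662.

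\end{thebibliography}
\end{document}
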